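\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=30mm,right=30mm]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{mtheorem}{Theorem}
\newtheorem*{mcorollary}{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\tS}{\widetilde{\mathcal{S}}_9}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\cyc}{cyc}

\begin{document}

\title{Unirationality of the Moduli Space of Odd Spin Curves of Genus 9 via Residue Matrices}
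\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
An odd theta characteristic on a general canonical curve $C\subset\PP^8$ of genus $9$ determines a hyperplane section consisting of eight double points. We encode this section in a skew-symmetric $8\times 8$ matrix of residues and show that these matrices fill a dense subset of an explicit hypersurface of degree $12$. The moduli space of odd spin curves of genus $9$ with ordered support turns out to be birational to a $\PP^5$-bundle over a torus quotient of this hypersurface, and it is rational. It follows that the moduli space $\cS_9^-$ of odd spin curves of genus $9$ and its universal curve are unirational.
\end{abstract}

\section{Introduction}

Let $C\subset\PP^{g-1}$ be a smooth complex canonical curve of genus $g$ and let $\theta$ be an odd theta characteristic on $C$. Such pairs are parametrized by the irreducible moduli space $\cS_g^-$ of odd spin curves. For a general pair, $|\theta|$ consists of a single reduced divisor $p_1+\dots+p_{g-1}$, the \emph{support} of $\theta$, and $2p_1+\dots+2p_{g-1}$ is a hyperplane section of $C$.

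Farkas and Verra \cite{FV} proved that $\cS_g^-$ is of general type for $g\ge 12$, uniruled for $g\le 11$ and unirational for $g\le 8$. The first genus in which their work leaves unirationality undecided is $g=9$, and to our knowledge this case has remained open. We settle it here.

\begin{mtheorem}[see Corollary \ref{unirational}]
The moduli space $\cS_9^-$ of odd spin curves of genus $9$ is unirational.
\end{mtheorem}

The parametrization is obtained by ordering the support. We set
$$
\tS=\Big\{(C,p_1,\dots,p_8)\in\cM_{9,8}\ \Big|\ \OO_C\big(2\textstyle\sum p_i\big)\cong K_C \text{ and } h^0\big(C,\OO_C(\textstyle\sum p_i)\big)=1\Big\}.
$$
Given a point of $\tS$, choose a holomorphic form $h$ with divisor $2\sum p_i$, and forms $\omega_1,\dots,\omega_8$ such that $\omega_i$ vanishes at $p_j$ exactly when $j\ne i$. The \emph{residue matrix}
$$
a=(a_{ij}),\qquad a_{ij}=\Res_{p_j}\frac{\omega_i\omega_j}{h},
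$$
is skew-symmetric. Other choices change it by the action $a_{ij}\mapsto t_it_ja_{ij}$ of the torus $(\CC^*)^8$.

To write down the equation satisfied by these matrices, let $v(s)=\lceil s/3\rceil$ for $1\le s\le 24$ and let $\rho=(1\,2\,3)(4\,5\,6)\cdots(22\,23\,24)$. We regard a perfect matching $\pi$ of $\{1,\dots,24\}$ as an involution. We write $\cyc(\pi\rho)$ for the number of cycles of $\pi\rho$, and $a^\pi$ for the signed term which $\pi$ contributes to the Pfaffian of the $24\times24$ matrix $(a_{v(s)v(t)})$. Define
\begin{equation}\label{defF}
F(a)=\sum_{\cyc(\pi\rho)=2}a^\pi .
\end{equation}
Our main result reads as follows.

\begin{mtheorem}[see Corollary \ref{dominant} and Theorem \ref{main}]
The form $F$ is irreducible of degree $12$, and the residue matrices are dense in $X=\{F=0\}$. The space $\tS$ is birational to a $\PP^5$-bundle over the $19$-dimensional torus quotient $Y$ of an open subset of $X$. Both $Y$ and $\tS$ are rational.
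\end{mtheorem}

The constructions of Farkas and Verra use $K3$ surfaces and Mukai's homogeneous varieties. Barros \cite{Bar} applied $K3$ surfaces to prove uniruledness for many other strata of holomorphic differentials in small genus. In genus $9$, Mukai \cite{Muk} showed that the general curve is a linear section of the Lagrangian Grassmannian $LG(3,6)\subset\PP^{13}$. The span of eight general points of $LG(3,6)$ is not tangent to it, and tangency at all eight points is a system of eight determinantal conditions.

We work instead with the finite scheme $2p_1+\dots+2p_8$ itself. The description of self-associated schemes by isotropic subspaces is classical (see \cite{EP}), and the residue matrix is a form of it. Petrakiev \cite{Pet} compared self-associated sets with linear sections of Mukai's varieties. In genus $9$ these sections form a proper subfamily, which is the difficulty we have to overcome. The idea of recovering a variety from a deformation of the cone over a hyperplane section goes back to Pinkham \cite{Pin} (see also \cite{Ste}). For extensions of canonical curves it was developed by Wahl \cite{Wah97} and by Ciliberto--Dedieu--Sernesi \cite{CDS}.

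The new ingredient is the equation $F=0$, together with the fact that $F$ has degree one in each entry of $a$. We extract $F$ from the $\mathfrak{gl}_N$ weight system on trivalent graphs, whose expansion into surfaces and relation to edge colourings are explained by Bar-Natan \cite{BN}. Weight systems which vanish on graphs with a double edge also play a role in the work of Vogel \cite{Vog}.

Combining the main theorem with Mukai's description, we can add a point of the curve.

\begin{mtheorem}[see Theorem \ref{universal}]
The universal curve over $\tS$ is rational. In particular, the universal curve over $\cS_9^-$ is unirational.
\end{mtheorem}

Section \ref{prelim} collects what we need about extensions of hyperplane sections and about residue matrices. The equation $F=0$ is established in Section \ref{equation}. We prove the main theorem in Section \ref{bundle} and treat the universal curve in Section \ref{curve}.

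\section{Preliminaries}\label{prelim}

We work over $\CC$. For a graded $\CC$-algebra $R$ and a graded $R$-module $M$, we write $T^i(R,M)$ for the cotangent modules of \cite{LS}, and $T^i(R)=T^i(R,R)$.

\subsection{Extensions of hyperplane sections}

We will use the following published results.

\begin{theorem}\label{known}
Let $C\subset\PP^8$ be a general canonical curve of genus $9$ with canonical ring $R$.
\begin{enumerate}
\item[(a)] The ring $R$ is Cohen--Macaulay. Its ideal is generated by $21$ quadrics, and the relations among them are generated by linear relations \textup{(\cite{Sch}, \cite{Voi})}.
\item[(b)] The Gaussian map $\bigwedge^2H^0(K_C)\to H^0(K_C^3)$ has corank $5$ \textup{(\cite{CM}, \cite{CLM})}. Its cokernel is dual to $T^1(R)_{-1}$ \textup{(\cite{Wah87})}.
\item[(c)] The group $H^1(\PP^8,\mathcal I_C^2(3))$, which is dual to $T^2(R)_{-2}$, vanishes \textup{(\cite{Wah97})}.
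\item[(d)] The curve $C$ is a transversal linear section of $LG(3,6)\subset\PP^{13}$ \textup{(\cite{Muk})}.
\end{enumerate}
\end{theorem}

Fix a dense open subset $\cM_9^\circ\subset\cM_9$ of curves which have these properties and have no nontrivial automorphisms. Part (d) is needed only in Section \ref{curve}.

Let $C\in\cM_9^\circ$, let $x_1,\dots,x_8,h$ be coordinates on $\PP^8$, and let $\Gamma=C\cap\{h=0\}\subset\PP^7$. We allow $\Gamma$ to be non-reduced. Since $A=R/(h)$ is Cohen--Macaulay of dimension one, it is the homogeneous coordinate ring of $\Gamma$. Its ideal $I\subset\CC[x_1,\dots,x_8]$ is generated by a column $q$ of $21$ quadrics, and the relations are generated by the rows of a matrix $r$ of linear forms.

By an \emph{extension} of $\Gamma$ we mean a column $q+hl+h^2c$, with $l$ linear in $x$ and $c$ constant, such that
\begin{equation}\label{lift}
(r+hr_1)(q+hl+h^2c)=0
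\end{equation}
for some constant matrix $r_1$. The quadrics of $C$ form an extension, because $h$ is a non-zerodivisor on $R$. For any extension, $q\mapsto l$ defines an element of $\Hom(I,A)_{-1}$ and hence a class
$$
[l]\in T^1(A)_{-1}=\Hom(I,A)_{-1}\big/\langle\partial q/\partial x_1,\dots,\partial q/\partial x_8\rangle .
$$
The substitutions $x_i\mapsto x_i+v_ih$ with $v_i\in\CC$ move $l$ through all representatives of its class.

\begin{lemma}\label{unique}
An extension of $\Gamma$ is determined by $l$. In particular, the class of $C$ is nonzero.
\end{lemma}

\begin{proof}
Equation \eqref{lift} gives $rl+r_1q=0$, which determines $r_1$, and $rc+r_1l=0$. It therefore suffices to show that no nonzero constant column is annihilated by $r$. If one were, then after a change of basis one of the quadrics would occur in no relation. This is impossible, since it occurs in a Koszul relation.

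If the class of $C$ were zero, then after a substitution its equations would be $q$, and $C$ would be a cone.
\end{proof}

\begin{lemma}\label{six}
We have $\dim T^1(A)_{-1}\le 6$.
\end{lemma}

\begin{proof}
The sequence $0\to R(-1)\to R\to A\to 0$ induces an exact sequence
$$
T^1(R)_{-1}\to T^1(R,A)_{-1}\to T^2(R)_{-2}.
$$
Thus $\dim T^1(R,A)_{-1}\le5$ by Theorem \ref{known} (b) and (c). The ring maps $\CC\to R\to A$ induce an exact sequence
$$
\Hom_A\big((h)/(h^2),A\big)\to T^1(A)\to T^1(R,A).
$$
The first term is $A(1)$, whose part of degree $-1$ is one-dimensional.
\end{proof}

\subsection{Residue matrices}\label{framings}

Let $\tS^\circ\subset\tS$ be the preimage of $\cM_9^\circ$. The forgetful map from $\tS$ to $\cM_9$ is \'etale on the level of stacks, so $\tS^\circ$ is dense in $\tS$ and smooth of pure dimension $24$. It dominates $\cS_9^-$, because the general odd spin curve has one section and reduced support (see \cite{FV}). We do not assume that $\tS$ is irreducible. This will follow from the proof.

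For $(C,p_1,\dots,p_8)\in\tS^\circ$, the evaluation map $H^0(K_C)\to\bigoplus K_C|_{p_i}$ has a one-dimensional kernel and is therefore surjective. A \emph{framing} consists of a generator $h$ of this kernel and of forms $\omega_1,\dots,\omega_8$, taken modulo $h$, such that $\omega_i(p_j)=0$ exactly when $i\ne j$. The framed curves form a $(\CC^*)^9$-torsor
$$
\cU\to\tS^\circ,\qquad \dim\cU=33 .
$$
The number $a_{ij}=\Res_{p_j}(\omega_i\omega_j/h)$ depends only on the framing. The form $\omega_i\omega_j/h$ is regular away from $p_i$ and $p_j$, so the residue theorem gives $a_{ij}=-a_{ji}$ and $a_{ii}=0$. We obtain a morphism
$$
\alpha:\cU\to\textstyle\bigwedge^2\CC^8 .
$$
Replacing $\omega_i$ by $t_i\omega_i$ and $h$ by $uh$ multiplies $a_{ij}$ by $t_it_j/u$.

Let $z_j$ be a local coordinate at $p_j$ with $\Res_{p_j}(z_j\omega_j^2/h)=1$. Then
\begin{equation}\label{local}
\omega_i/\omega_j=a_{ij}z_j+O(z_j^2)\qquad (i\ne j).
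\end{equation}
Embed $C$ by $(\omega_1:\dots:\omega_8:h)$. By \eqref{local}, the section $\{h=0\}$ consists of the eight coordinate points of $\PP^7$, the $j$-th one doubled in the direction of the $j$-th column of $a$. This subscheme depends only on $a$. We denote it by $\Gamma_a$ and its coordinate ring by $A_a$.

\section{The hypersurface of residue matrices}\label{equation}

We first establish the algebraic properties of the polynomial \eqref{defF}. Let $f(x_1,\dots,x_7)$ be the cubic form obtained from $F$ by writing $x_i$ for $a_{i8}$. Its coefficients are polynomials in the $a_{ij}$ with $i,j\le7$.

\begin{proposition}\label{propF}
\hspace{0.1cm}
\begin{enumerate}
\item[(a)] For $1\le j\le 7$ we have
$$
f(a_{1j},\dots,a_{7j})=0\qquad\text{and}\qquad\sum_{i=1}^7a_{ij}\frac{\partial^2f}{\partial x_i\partial x_j}=0 .
$$
\item[(b)] The polynomial $F$ has degree at most one in each of the variables $a_{ij}$, $i<j$.
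\item[(c)] The polynomial $F$ is nonzero and irreducible.
\end{enumerate}
\end{proposition}

\begin{proof}
By definition, $F$ is the coefficient of $N^2$ in $F_N=\sum_\pi N^{\cyc(\pi\rho)}a^\pi$. We begin by interpreting $F_N$ for a positive integer $N$.

Let $(E_\lambda)$ be an orthonormal basis of $\mathfrak g=\mathfrak{gl}_N$ for the trace form $\kappa$. The structure constants $c_{\lambda\mu\nu}=\tr(E_\lambda[E_\mu,E_\nu])$ are totally skew-symmetric. For $u\in\CC^8$ put $\xi_\lambda(u)=E_\lambda\otimes u$ and, in the exterior algebra of $\mathfrak g\otimes\CC^8$,
\begin{equation}\label{gamma}
\gamma(u)=\sum\tr(E_\lambda E_\mu E_\nu)\,\xi_\lambda(u)\xi_\mu(u)\xi_\nu(u)
=\frac12\sum c_{\lambda\mu\nu}\,\xi_\lambda(u)\xi_\mu(u)\xi_\nu(u).
\end{equation}
The skew form $\kappa\otimes a$ defines a linear functional $\langle\ \rangle_a$ on this algebra, which sends a product of an even number of vectors to the Pfaffian of their Gram matrix. We claim that
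\begin{equation}\label{wick}
F_N(a)=\langle\gamma(e_1)\cdots\gamma(e_8)\rangle_a .
\end{equation}
To see this, expand the Pfaffian using the first expression in \eqref{gamma}. The coefficient of $a^\pi$ is the contraction of eight traces along $\pi$. Since $\sum_\lambda(E_\lambda)_{mn}(E_\lambda)_{m'n'}=\delta_{mn'}\delta_{nm'}$, this contraction has one free matrix index for each cycle of $\pi\rho$, which proves \eqref{wick}.

\smallskip
(a) It suffices to prove both identities for every $F_N$. Substituting $a_{ij}$ for $a_{i8}$ replaces $e_8$ by $e_j$ in \eqref{wick}. As $\gamma(e_j)$ has odd degree, its square is zero. This gives the first identity.

Write $\xi_{\lambda i}=\xi_\lambda(e_i)$. The operator $\sum_ia_{ij}\,\partial/\partial a_{i8}$ replaces $\gamma(e_8)$ by
$$
\gamma'=\frac{d}{dt}\Big|_{t=0}\gamma(e_8+te_j)=\frac32\sum c_{\lambda\mu\nu}\,\xi_{\lambda j}\xi_{\mu8}\xi_{\nu8}.
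$$
The operator $\partial/\partial a_{j8}$ acts inside $\langle\ \rangle_a$ by deleting a factor $\xi_{\mu j}$ and a factor $\xi_{\mu8}$, with the usual signs, and summing over $\mu$. Only $\gamma(e_j)\gamma'$ is affected. Deleting both factors from $\gamma'$ gives zero because $c_{\mu\mu\nu}=0$. The remaining terms add up to a multiple of
$$
\sum c_{\mu\sigma\tau}c_{\mu\lambda\nu}\,\xi_{\sigma j}\xi_{\tau j}\xi_{\lambda j}\xi_{\nu8},
$$
which vanishes by the Jacobi identity for $E_\sigma,E_\tau,E_\lambda$.

\smallskip
(b) We now expand \eqref{wick} using the second expression in \eqref{gamma}. A matching defines a trivalent multigraph $G$ on $\{1,\dots,8\}$. Matchings with the same graph differ by permutations of the three slots at each vertex, and they contribute equal terms because $c$ is skew. Hence the coefficient in $F_N$ of the monomial with graph $G$ is $w_N(G)$ times a nonzero constant independent of $N$. Here $w_N(G)$, defined up to sign, is obtained by placing the tensor $c$ at every vertex and contracting along the edges. It is a polynomial in $N$, and it is multiplicative under disjoint union.

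Recall that
$$
\tr(\ad E\,\ad E')=2N\tr(EE')-2\tr E\,\tr E',\qquad
\tr(\ad E\,\ad E'\,\ad E'')=N\tr(E[E',E'']),
$$
and that $c$ vanishes if one argument is a scalar matrix. This yields the following rules.
\begin{itemize}
\item A graph with a loop has weight $0$.
\item Two vertices joined by three edges have weight $\pm2N(N^2-1)$.
\item Removing the two vertices of any other double edge and joining the loose ends extracts a factor $\pm2N$.
\item Contracting a triangle to a vertex extracts a factor $\pm N$.
\end{itemize}
The only nonempty trivalent graph with at most six vertices to which no rule applies is $K_{3,3}$. The Jacobi identity at one of its edges expresses its weight by the weights of two graphs containing triangles. By induction, $N^m$ divides the weight of every trivalent graph with $2m\le6$ vertices.

Consequently $N^4$ divides $w_N(G)$ whenever $G$ has eight vertices and a multiple edge. Such graphs do not contribute to $F$, which proves (b).

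\smallskip
(c) Let $G$ be the edge graph of a cube. Writing each $c$ as a difference of two traces, we find that $w_N(G)$ is a signed sum over all choices of cyclic orders at the vertices. Each choice embeds $G$ in a closed oriented surface and contributes $\pm N^b$, where $b\in\{2,4,6\}$ is the number of faces. Since $G$ is planar and $3$-connected, exactly two choices have $b=6$. They differ at all eight vertices and so have the same sign. Also $w_1(G)=0$. If the coefficient of $N^2$ vanished, we would therefore have $w_N(G)=\pm2(N^6-N^4)$, and so $w_2(G)=\pm96$.

For $N=2$, take as basis the identity and the three Pauli matrices, all divided by $\sqrt2$. The nonzero structure constants are $\pm\sqrt{-2}$, attained on the permutations of the Pauli matrices. Thus $w_2(G)$ is $16$ times a signed count of the proper edge colourings of $G$ with three colours. Permuting the colours preserves the sign, since the number of vertices is even. The cube has exactly four partitions of its edges into three perfect matchings. Hence $w_2(G)$ is $96$ times a sum of four signs, which cannot equal $\pm96$. This shows $F\ne0$.

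By \eqref{wick}, $F$ is alternating under the symmetric group $\mathfrak S_8$, so it involves all $28$ variables. By (b), its irreducible factors involve disjoint sets of variables. These sets form an $\mathfrak S_8$-invariant partition of the $28$ pairs $\{i,j\}$. The action on pairs is primitive, so there is either one factor or there are $28$. Since $\deg F=12$, there is only one.
\end{proof}

\begin{lemma}\label{relation}
Every residue matrix satisfies $F(a)=0$.
\end{lemma}

\begin{proof}
Evaluate the coefficients of $f$ at the residue matrix of a framed curve, and consider the meromorphic $1$-form
$$
\Omega=\frac{f(\omega_1,\dots,\omega_7)}{h^2}.
$$
Its poles are among the $p_j$, where $h^2$ vanishes to order four.

Let $j\le7$ and $b=(a_{1j},\dots,a_{7j})$. By \eqref{local} we have $(\omega_1,\dots,\omega_7)/\omega_j=e_j+y$ near $p_j$, where $y=z_jb+O(z_j^2)$. Since $f$ has degree at most one in $x_j$,
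$$
f(e_j+y)=\frac{\partial f}{\partial x_j}(y)+f(y).
$$
By Proposition \ref{propF} (a), the vector $b$ lies in the kernel of the quadratic form $\partial f/\partial x_j$, and $f(b)=0$. Both summands are therefore $O(z_j^4)$, and $\Omega$ is regular at $p_j$.

Near $p_8$ we have
$$
f(\omega_1,\dots,\omega_7)=\big(F(a)z_8^3+O(z_8^4)\big)\,\omega_8^3 .
$$
So the residue of $\Omega$ at $p_8$ is $F(a)$ times a nonzero constant. As $\Omega$ has no other pole, this residue is zero.
\end{proof}

Let $X=\{F=0\}\subset\bigwedge^2\CC^8$. It is irreducible of dimension $27$. It is invariant under the rescalings $a_{ij}\mapsto t_it_ja_{ij}/u$, because every index occurs three times in every monomial of $F$. Let $X^*\subset X$ be the dense open subset on which $a_{ij}\ne0$ for all $i\ne j$, and set
$$
Y=\{a\in X^*\mid a_{12}=\dots=a_{18}=a_{23}=1\}.
$$
The orbit of $a\in X^*$ meets $Y$ in exactly one point. The entries of this point for $2\le i<j$ are $a_{ij}a_{12}a_{13}/(a_{1i}a_{1j}a_{23})$. Thus $Y$ is the torus quotient of $X^*$.

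\begin{corollary}\label{Yrational}
The variety $Y$ is irreducible and rational of dimension $19$.
\end{corollary}

\begin{proof}
It is irreducible because it is the image of $X^*$. In the torus of the remaining $20$ entries, it is the zero set of the restriction of $F$, which is not identically zero. The irreducible equation of $Y$ divides this restriction, so it has degree exactly one in some variable by Proposition \ref{propF} (b). Solving for this variable gives a birational parametrization.
\end{proof}

\section{The space $\tS$ as a $\PP^5$-bundle over $Y$}\label{bundle}

By Lemma \ref{relation}, the morphism $\alpha$ takes values in $X$. Since $\dim\cU=\dim X+6$, it will be dominant once we know that its fibers have dimension at most six.

\begin{lemma}\label{fiber}
Let $a\in\alpha(\cU)$. The morphism $\alpha^{-1}(a)\to T^1(A_a)_{-1}$ which sends a framed curve to its class is injective.
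\end{lemma}

\begin{proof}
The class does not depend on the representatives $\omega_i$, since changing them is a substitution $x_i\mapsto x_i+v_ih$. Suppose that two framed curves over $a$ have the same class. We may choose the representatives so that their extensions have the same $l$. By Lemma \ref{unique}, the two curves then coincide in $\PP^8$.

The resulting isomorphism respects the marked points, which are coordinate points. It identifies the two bases $(\omega_1,\dots,\omega_8,h)$ up to a common scalar $\lambda$. Multiplying a basis by $\lambda$ multiplies its residue matrix by $\lambda$. We have $a\ne0$ by \eqref{local}, because the canonical map is an embedding. Hence $\lambda=1$.
\end{proof}

\begin{corollary}\label{dominant}
Every irreducible component of $\cU$ dominates $X$, and $\dim T^1(A_a)_{-1}=6$ for all $a\in\alpha(\cU)$.
\end{corollary}

\begin{proof}
By Lemmas \ref{six} and \ref{fiber}, the fibers of $\alpha$ have dimension at most $6$. Each component of $\cU$ has dimension $33$, so its image has dimension at least $27$ and is dense in $X$. In turn, every nonempty fiber has dimension at least $33-27=6$. The same two lemmas now give the second assertion.
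\end{proof}

Choose a dense open subset $Y^\circ\subset Y$ contained in $\alpha(\cU)$. The quadrics containing $\Gamma_a$, their linear relations and the space $\Hom(I,A_a)_{-1}$ are successively defined by linear equations depending algebraically on $a$. After shrinking $Y^\circ$, they form vector bundles, and the spaces $T^1(A_a)_{-1}$ are the fibers of a vector bundle $\cT$ of rank $6$. Let $\PP(\cT)\to Y^\circ$ be the associated bundle of lines.

By Corollary \ref{dominant}, all points in a dense open subset of $\tS^\circ$ admit a framing with residue matrix in $Y^\circ$. The equations $t_1t_j=u$ for $j\ge2$ and $t_2t_3=u$ show that this framing is unique up to
\begin{equation}\label{scaling}
(\omega_1,\dots,\omega_8,h)\mapsto(t\omega_1,\dots,t\omega_8,t^2h),\qquad t\in\CC^*.
\end{equation}
This change fixes $a$ and multiplies $l$ by $t^{-1}$. The class $[l]$ is nonzero by Lemma \ref{unique}, so we obtain a rational map
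$$
\psi:\tS\dashrightarrow\PP(\cT),\qquad(C,p_1,\dots,p_8)\mapsto\big(a,\CC\cdot[l]\big).
$$

\begin{theorem}\label{main}
The space $\tS$ is irreducible and $\psi$ is birational. In particular, $\tS$ is rational.
\end{theorem}

\begin{proof}
Suppose that two points have the same image. Using \eqref{scaling}, we can frame them so that they have the same residue matrix and the same class. They are then equal by Lemma \ref{fiber}. Thus $\psi$ is injective on a dense open subset of $\tS$.

Every component of $\tS$ has dimension $24$, and $\PP(\cT)$ is irreducible of dimension $19+5=24$. Hence every component dominates $\PP(\cT)$, and injectivity implies that there is only one. In characteristic zero, an injective dominant morphism of varieties is birational. Finally, $\PP(\cT)$ is birational to $Y\times\PP^5$, which is rational by Corollary \ref{Yrational}.
\end{proof}

\begin{corollary}\label{unirational}
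The moduli space $\cS_9^-$ is unirational. So is the odd component of the stratum of holomorphic differentials with eight double zeros.
\end{corollary}

\begin{proof}
The first space is dominated by $\tS$. The second is dominated by $\cU$, via the form $h$. Torsors under $(\CC^*)^9$ are Zariski locally trivial, so $\cU$ is rational.
\end{proof}

\begin{remark}
The parametrization of $\cS_9^-$ is Galois with group $\mathfrak S_8$. Solving $F=0$ for one entry breaks this symmetry, so the argument does not decide whether $\cS_9^-$ itself is rational.
\end{remark}

\section{A birational description of the universal curve}\label{curve}

Let $\widetilde{\cS}_{9,1}\to\tS$ be the universal curve. Shrinking $Y^\circ$ further, we choose complements $W_a\subset\Hom(I,A_a)_{-1}$ to the span of the $\partial q/\partial x_i$, varying algebraically with $a$, together with trivializations $W_a\cong\CC^6$. A framed curve over $a\in Y^\circ$ has unique representatives $\omega_i$ for which $l\in W_a$. Indeed, the columns $\partial q/\partial x_i$ are independent, since $\Gamma_a$ is not a cone. We define
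$$
\psi_1:\widetilde{\cS}_{9,1}\dashrightarrow Y^\circ\times\PP^{13},\qquad
(C,p_1,\dots,p_8,p)\mapsto\big(a,(\omega_1(p):\dots:\omega_8(p):h(p)\,l)\big).
$$
This is invariant under \eqref{scaling}. If $h(p)\ne0$, the image determines $\psi(C,p_1,\dots,p_8)$ and then $p$. Hence $\psi_1$ is birational onto the closure $\mathcal X$ of its image.

\begin{proposition}\label{LG}
For general $a\in Y^\circ$, the fiber $\mathcal X_a\subset\PP^{13}$ is projectively equivalent to $LG(3,6)$ and contains $(1:0:\dots:0)$.
\end{proposition}

\begin{proof}
Choose a curve over $a$ and write it as a linear section of $\Sigma=LG(3,6)$, as in Theorem \ref{known} (d). There are coordinates $(x,y)\in\CC^8\oplus\CC^6$ such that $\Gamma_a=\Sigma\cap\{y=0\}$. Since $\Sigma$ is arithmetically Cohen--Macaulay of dimension six, its ideal is generated by a column
$$
q(x)+l_y(x)+c(y),
$$
with $l_y$ linear and $c(y)$ quadratic in $y$, and all relations among the $q$ lift. For each $y\ne0$, the restriction to the span of $\{y=0\}$ and $(0,y)$ is thus an extension of $\Gamma_a$ with class $[l_y]$.

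Suppose that $[l_y]=0$ for some $y\ne0$. After a substitution we have $l_y=0$, and then $c(y)=0$ by Lemma \ref{unique}. So $(0,y)$ lies on $\Sigma$, and the tangent space there contains a $\PP^8$. This contradicts the smoothness of $\Sigma$. Therefore $y\mapsto[l_y]$ is an isomorphism onto $T^1(A_a)_{-1}$.

After a linear change of coordinates fixing $\{y=0\}$ pointwise, we may assume that $l_y=y\in W_a$. By Lemma \ref{unique}, the curve with class $[y]$ is then mapped by $\psi_1$ onto the section of $\Sigma$ by the span of $\{y=0\}$ and $(0,y)$. By Theorem \ref{main}, a general $y$ occurs. These curves therefore cover a dense subset of $\Sigma$, and $\mathcal X_a=\Sigma$. The point $(1:0:\dots:0)$ lies on $\Gamma_a$.
\end{proof}

\begin{theorem}\label{universal}
The space $\widetilde{\cS}_{9,1}$ is birational to $Y\times\PP^6$ and hence rational. In particular, the universal curve over $\cS_9^-$ is unirational.
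\end{theorem}

\begin{proof}
The variety $LG(3,6)$ is the closure of the set of points $(1:M:\adj M:\det M)$, where $M$ is a symmetric $3\times3$ matrix. Projection from the tangent space at $M=0$ sends such a point to $(\adj M:\det M)=(M^{-1}:1)$, so it is birational onto $\PP^6$. By homogeneity, the same holds for the tangent space at any point.

By Proposition \ref{LG}, the tangent spaces of the $\mathcal X_a$ at $(1:0:\dots:0)$ define a subbundle of $\OO^{14}$ over a dense open subset of $Y$. Projection from this subbundle maps $\mathcal X$ birationally onto the projectivization of the quotient bundle, which has rank $7$.
\end{proof}

\begin{thebibliography}{Wah97}

\bibitem[BN]{BN} D.~Bar-Natan, \emph{Lie algebras and the four color theorem}, Combinatorica 17 (1997).

\bibitem[Bar]{Bar} I.~Barros, \emph{Uniruledness of strata of holomorphic differentials in small genus}, Adv. Math. 333 (2018).

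\bibitem[CDS]{CDS} C.~Ciliberto, T.~Dedieu and E.~Sernesi, \emph{Wahl maps and extensions of canonical curves and K3 surfaces}, J. Reine Angew. Math. 761 (2020).

\bibitem[CLM]{CLM} C.~Ciliberto, A.~Lopez and R.~Miranda, \emph{Projective degenerations of K3 surfaces, Gaussian maps, and Fano threefolds}, Invent. Math. 114 (1993).

\bibitem[CM]{CM} C.~Ciliberto and R.~Miranda, \emph{On the Gaussian map for canonical curves of low genus}, Duke Math. J. 61 (1990).

\bibitem[EP]{EP} D.~Eisenbud and S.~Popescu, \emph{The projective geometry of the Gale transform}, J. Algebra 230 (2000).

\bibitem[FV]{FV} G.~Farkas and A.~Verra, \emph{The geometry of the moduli space of odd spin curves}, Ann. of Math. 180 (2014).

\bibitem[LS]{LS} S.~Lichtenbaum and M.~Schlessinger, \emph{The cotangent complex of a morphism}, Trans. Amer. Math. Soc. 128 (1967).

\bibitem[Muk]{Muk} S.~Mukai, \emph{Curves and symmetric spaces, II}, Ann. of Math. 172 (2010).

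\bibitem[Pet]{Pet} I.~Petrakiev, \emph{On self-associated sets of points in small projective spaces}, Comm. Algebra 37 (2009).

\bibitem[Pin]{Pin} H.~Pinkham, \emph{Deformations of algebraic varieties with $G_m$ action}, Ast\'erisque 20 (1974).

\bibitem[Sch]{Sch} F.-O.~Schreyer, \emph{A standard basis approach to syzygies of canonical curves}, J. Reine Angew. Math. 421 (1991).

\bibitem[Ste]{Ste} J.~Stevens, \emph{Deformations of singularities}, Lecture Notes in Math. 1811, Springer, 2003.

\bibitem[Vog]{Vog} P.~Vogel, \emph{Algebraic structures on modules of diagrams}, J. Pure Appl. Algebra 215 (2011).

\bibitem[Voi]{Voi} C.~Voisin, \emph{Courbes t\'etragonales et cohomologie de Koszul}, J. Reine Angew. Math. 387 (1988).

\bibitem[Wah87]{Wah87} J.~Wahl, \emph{The Jacobian algebra of a graded Gorenstein singularity}, Duke Math. J. 55 (1987).

\bibitem[Wah97]{Wah97} J.~Wahl, \emph{On cohomology of the square of an ideal sheaf}, J. Algebraic Geom. 6 (1997).

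\end{thebibliography}

\end{document}
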